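\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remarkk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\half}{\frac{1}{2}\,}
\newcommand{\nproof}{\noindent{\bf Proof:\ }}
\newcommand{\nqed}{\hspace*{\fill}$\square$\bigskip}

\begin{document}

\title[Entropy and invertibility of adapted shifts]{A Short Proof of the Entropy
Criterion for the Invertibility of Adapted Shifts on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of \"Ust\"unel's theorem that an adapted perturbation of
identity $U=I_W+u$, of finite energy and satisfying the Girsanov condition, is
almost surely invertible exactly when
$$
H(U\mu|\mu)=\half E[|u|_H^2]\,.
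$$
The proof takes the expected logarithm of the composition rule for Girsanov
exponentials. The inequality $x\leq e^x$ shows that this can be done without
checking any integrability beforehand, and this one observation replaces the
filtering theory, the conditional Jensen inequality and F\"ollmer's entropy
formula of the earlier proofs. We also indicate what remains true without the
Girsanov condition.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the question of when an adapted shift of the Brownian path can be
undone. Let $(W,H,\mu)$ be the classical Wiener space and let $U=I_W+u$, where
$u:W\to H$ has an adapted derivative $\dot u$ and $E[|u|_H^2]<\infty$. Suppose
that the Girsanov exponential
$$
\rho(-\delta u)=\exp\left(-\int_0^1(\dot u_s,dW_s)-\half\int_0^1|\dot u_s|^2ds\right)
$$
has expectation one. The image measure $U\mu$ then has a strictly positive
density, which is itself an exponential,
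$$
L=\frac{dU\mu}{d\mu}=\rho(-\delta v)\,,
$$
and $V=I_W+v$ is the natural candidate for the inverse of $U$. Tsirelson's
example \cite{Tsi} shows that there may be no inverse at all. \"Ust\"unel proved
(\cite[Theorem 7]{U09}, announced in \cite{U08}) that $U$ is invertible, and that
its inverse is then $V$, precisely when the relative entropy
$H(U\mu|\mu)=E[L\log L]$ equals the kinetic energy $\frac12E[|u|_H^2]$.

The original proof goes through the innovation process of $U$. It computes the
conditional expectation of $\rho(-\delta u)$ given $U$, identifies $-v\circ U$
with the projection of $u$ on the filtration of $U$, and concludes with the
formula
\begin{equation}
\label{follmer}
E[L\log L]=\half E[L\,|v|_H^2]
\end{equation}
of F\"ollmer (cf. \cite{F86,Leh}). The Girsanov condition was later removed by
Lassalle \cite{L12} and \"Ust\"unel \cite{U14}. The most direct proof that we know
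is that of \cite[Theorem 3]{U14} (cf. also \cite{Har}). It conditions
$\rho(-\delta u)$ on $U$ and uses the case of equality in the conditional Jensen
inequality to reach $L\circ U\,\rho(-\delta u)=1$. It then expands this relation
by the composition rule for stochastic integrals, and appeals to (\ref{follmer})
to be allowed to take expectations. The converse is proved separately. The
formulations in terms of adapted couplings \cite{L18,F22} also rest on
(\ref{follmer}).

Of these ingredients we keep the composition rule, which gives
$$
-\log\rho(-\delta u)=\log L\circ U-\log\rho(-\delta(u+v\circ U))\,.
$$
The expectation of this relation is
$$
\half E[|u|_H^2]=H(U\mu|\mu)+\half E[|V\circ U-I_W|_H^2]\,,
$$
from which both directions of the criterion can be read. The last identity is not
new. It follows from the results of \cite{U09}, and the same computation appears
as a motivation in the introduction of \cite{U14}, under the assumption that
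$v\circ U$ is square integrable. That assumption is the whole difficulty, since
all one knows at the outset is that $|v\circ U|_H<\infty$ almost surely. Our point
is that it is superfluous: the equality
$E[-\log\rho(-\delta a)]=\frac12E[|a|_H^2]$ holds for \emph{every} adapted $a$, by
a one-line comparison with the exponential of $a/2$. Such comparisons are familiar
from the criteria of Novikov and Kazamaki (cf. \cite[Chapter VIII]{RY}), and we
claim novelty only for the use made of it here.

The proof is given in full in Section \ref{main-sec}. It uses no conditional
expectation, no stopping time and no case of equality, and it does not use
(\ref{follmer}). A change of measure enters it once, to show that there can be no
inverse other than $V$. The final section, which is not needed for the theorem,
extends the argument to the setting of \cite{U14} and shows by an example that
this last step does require the Girsanov condition.

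\section{Preliminaries and notation}

Let $W=C_0([0,1],\R^d)$, with the Wiener measure $\mu$, the expectation $E$, the
coordinate process $(W_t)$ and its completed filtration $(\calF_t)$. The
Cameron--Martin space $H$ has the norm $|h|_H^2=\int_0^1|\dot h_s|^2ds$. We denote
by $L^0_a(\mu,H)$ the space of random variables $a:W\to H$ such that $\dot a$ is
progressively measurable, with the topology of convergence in probability, and by
$L^2_a(\mu,H)$ the subspace where $E[|a|_H^2]<\infty$. For $a\in L^0_a(\mu,H)$ we
put
$$
\delta a=\int_0^1(\dot a_s,dW_s)\,,\qquad
\rho(-\delta a)=\exp\left(-\delta a-\half|a|_H^2\right).
$$
We call $a$ a step element if $\dot a=\sum_ia_i1_{(t_i,t_{i+1}]}$, a finite sum in
which $a_i$ is $\calF_{t_i}$-measurable. The following textbook facts
(cf. \cite[Chapter 3]{KS}, \cite{RY}) are all that we assume.
\begin{itemize}
\item[(A)] $L^0_a(\mu,H)$ is the closure in probability of the step elements, and
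$\delta$ is continuous on it for convergence in probability. If
$a\in L^2_a(\mu,H)$, then $E[\delta a]=0$.
\item[(B)] $E[\rho(-\delta a)]\leq1$ for every $a\in L^0_a(\mu,H)$.
\item[(C)] (Girsanov) If $u\in L^0_a(\mu,H)$ and $E[\rho(-\delta u)]=1$, which is
the case when $|u|_H$ is bounded, then $U=I_W+u$ satisfies
$E[f\circ U\,\rho(-\delta u)]=E[f]$ for all measurable $f\geq0$. In particular
$U\mu\sim\mu$.
\item[(D)] (It\^o) If $L\geq0$ and $E[L]=1$, then
$E[L|\calF_t]=1+\int_0^t(\dot\alpha_s,dW_s)$ for some $\alpha\in L^0_a(\mu,H)$. If
$L>0$ a.s., then $L=\rho(-\delta v)$ for some $v\in L^0_a(\mu,H)$.
\end{itemize}
In Section \ref{main-sec}, (D) serves only to define $v$.

Let $U=I_W+u$ with $u\in L^0_a(\mu,H)$ and $U\mu\ll\mu$. Composition with $U$ is
then well defined on $\mu$-equivalence classes, and it preserves both
$\calF_t$-measurability and convergence in probability.

\begin{definition}
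A left inverse of $U$ is a measurable map $S:W\to W$ with $S\circ U=I_W$ a.s. If
moreover $S\mu\ll\mu$ and $U\circ S=I_W$ a.s., we say that $U$ is almost surely
invertible with inverse $S$.
\end{definition}

\section{Entropic characterization of the invertible shifts}
\label{main-sec}

We start with the observation which disposes of all the questions of
integrability:

\begin{lemma}
\label{energy-lemma}
For every $a\in L^0_a(\mu,H)$, the negative part of $-\log\rho(-\delta a)$ is
integrable and
$$
E[-\log\rho(-\delta a)]=\half E[|a|_H^2]\,,
$$
whether the right hand side is finite or not.
\end{lemma}
\nproof
The inequality $x\leq e^x$, at $x=-\frac12\delta a-\frac18|a|_H^2$, gives
$$
-\log\rho(-\delta a)=\delta a+\half|a|_H^2\geq\frac14|a|_H^2-2\rho(-\delta(a/2))\,.
$$
The last term is integrable by (B). This proves the first claim, and also the
second one if $E[|a|_H^2]=\infty$. Otherwise $E[\delta a]=0$ by (A).
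\nqed

Next we recall the composition rule. It is classical (cf. \cite{UZ}) and we
include its proof:

\begin{lemma}
\label{comp-lemma}
Let $u,b\in L^0_a(\mu,H)$ and $U=I_W+u$, with $U\mu\ll\mu$. Then
$b\circ U\in L^0_a(\mu,H)$ and, almost surely,
\begin{align}
(\delta b)\circ U&=\delta(b\circ U)+(b\circ U,u)_H\,,\label{comp-1}\\
\rho(-\delta b)\circ U\;\rho(-\delta u)&=\rho(-\delta(u+b\circ U))\,.\label{comp-2}
\end{align}
\end{lemma}
\nproof
If $b$ is a step element, so is $b\circ U$, and both sides of (\ref{comp-1}) equal
$\sum_i(b_i\circ U,U_{t_{i+1}}-U_{t_i})$. The general case follows from (A),
because composition with $U$ preserves convergence in probability. The relation
(\ref{comp-2}) is (\ref{comp-1}) together with the expansion of
$|u+b\circ U|_H^2$.
\nqed

We can now prove the theorem:

\begin{theorem}
\label{main-thm}
Let $u\in L^2_a(\mu,H)$ satisfy $E[\rho(-\delta u)]=1$, and put $U=I_W+u$. Write
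$L=dU\mu/d\mu=\rho(-\delta v)$ with $v\in L^0_a(\mu,H)$, and put $V=I_W+v$. Then
\begin{equation}
\label{gap}
\half E[|u|_H^2]=H(U\mu|\mu)+\half E[|u+v\circ U|_H^2]\,,
\end{equation}
and the following properties are equivalent:
\begin{itemize}
\item[(i)] $H(U\mu|\mu)=\frac12E[|u|_H^2]$;
\item[(ii)] $U$ is almost surely invertible with inverse $V$;
\item[(iii)] $U$ has a left inverse.
\end{itemize}
\end{theorem}
\nproof
Let $\xi=u+v\circ U=V\circ U-I_W$. By Lemma \ref{comp-lemma},
\begin{equation}
\label{key}
L\circ U\;\rho(-\delta u)=\rho(-\delta\xi)\,,
\end{equation}
that is, $-\log\rho(-\delta u)=\log L\circ U-\log\rho(-\delta\xi)$. The term
$\log L\circ U$ has expectation $E[L\log L]$, and its negative part is integrable
since $x\log x\geq-1/e$. Lemma \ref{energy-lemma} applies to the two other terms.
Taking expectations, we obtain (\ref{gap}). Hence (i) holds if and only if
$\xi=0$, i.e., $V\circ U=I_W$ a.s.

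In that case $V(U\mu)=\mu$ and $U\circ V\circ U=U$ a.s., and the latter says that
$U\circ V=I_W$ $U\mu$-a.s. Since $U\mu\sim\mu$, we get $V\mu\sim\mu$ and
$U\circ V=I_W$ $\mu$-a.s. Thus (i) implies (ii), which trivially implies (iii).

Finally, let $S$ be a left inverse and let $A\subset W$ be a Borel set. By
(\ref{key}) and by (C) with $f=L\,(1_A\circ S)$,
$$
E[1_A\,\rho(-\delta\xi)]=E[f\circ U\,\rho(-\delta u)]=E[L\,(1_A\circ S)]
=E[1_A\circ S\circ U]=\mu(A)\,.
$$
So $\rho(-\delta\xi)=1$ a.s., and $\xi=0$ by Lemma \ref{energy-lemma}. This gives
(i).
\nqed

\begin{remarkk}
By (\ref{gap}) the entropy never exceeds the energy, and it is strictly smaller
exactly when $U$ is not invertible. The finiteness of the energy was used only to
deduce $\xi=0$ from (i). The identity (\ref{gap}) holds in $[0,\infty]$ without
it.
\end{remarkk}

\section{Shifts which do not satisfy the Girsanov condition}

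Let now $u\in L^2_a(\mu,H)$ be arbitrary. We write $u^n$ for the truncation given
by
$$
\dot u^n_t=\dot u_t\,1_{\{\int_0^t|\dot u_s|^2ds\leq n\}}\,.
$$
By (C), $(I_W+u^n)\mu\sim\mu$, and $u^n=u$ on $\{|u|_H^2\leq n\}$. Hence $U\mu$
still has a density $L$, but $L$ may vanish. With $\alpha$ as in (D), put
$$
L_t=1+\int_0^t(\dot\alpha_s,dW_s)\,,\qquad
\dot v_t=-1_{\{L_t>0\}}\frac{\dot\alpha_t}{L_t}\,.
$$
A non-negative martingale is absorbed at zero, so $\min_tL_t>0$ a.s. on $\{L>0\}$,
a set of full $U\mu$-measure. Consequently $V=I_W+v$ is defined $U\mu$-a.s. and
$v\circ U\in L^0_a(\mu,H)$. The same method gives the extension of
\cite{L12,U14} in the following form:

\begin{theorem}
\label{general-thm}
The identity (\ref{gap}) holds for every $u\in L^2_a(\mu,H)$, and the following
properties are equivalent:
\begin{itemize}
\item[(i)] $H(U\mu|\mu)=\frac12E[|u|_H^2]$;
\item[(ii)] $V\circ U=I_W$ a.s.;
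\item[(iii)] $U$ has an adapted left inverse, i.e., $\dot b\circ U=-\dot u$
$dt\times d\mu$-a.e. for some progressively measurable process $\dot b$.
\end{itemize}
\end{theorem}
\nproof
The relation (\ref{comp-1}), applied to $\alpha$ stopped at time $t$, gives
$$
L_t\circ U=1+\int_0^t(\dot\alpha_s\circ U,\,dW_s+\dot u_sds)\,.
$$
This continuous process is strictly positive, so by the It\^o formula
$$
\log L\circ U=-\delta(v\circ U)-(v\circ U,u)_H-\half|v\circ U|_H^2\,.
$$
This is (\ref{key}) again. As before it yields (\ref{gap}) and the equivalence of
(i) and (ii), and (ii) clearly implies (iii). Assume (iii) and let $b^n$ be the
truncation of $b$, so that $b^n\circ U=-u^n$. By the Jensen inequality and (B),
$E[\log(\rho(-\delta b^n)/L)\circ U]\leq0$. Therefore, by the two lemmas,
$$
H(U\mu|\mu)\geq E[\log\rho(-\delta b^n)\circ U]=\half E[|u|_H^2]-\half E[|u-u^n|_H^2]\,.
$$
Letting $n\to\infty$ and comparing with (\ref{gap}), we get (i).
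\nqed

The word ``adapted'' cannot be omitted from (iii), as the next example shows. In
particular the left inverse in \cite[Theorem 3]{U14} has to be understood as
adapted, which is how it is used in the proof given there. The shift below loses
one bit during $[0,1/2]$, by a variant of Tsirelson's construction. It then
transmits this bit during $[1/2,1]$ without error and with finite energy, as can
be done over a Gaussian channel with feedback (cf. \cite{PPV}).

\begin{example}
Let $d=1$. For $k\geq1$, let $\Delta_kw$ be the mean slope of the path $w$ on
$I_k=(2^{-k-1},2^{-k}]$, and let $\theta_k\in\{0,1\}$ be the parity of
$\lfloor\Delta_{k+1}w\rfloor$. Put $\dot u=\theta_k$ on $I_k$. Then
$$
\lfloor\Delta_{k+1}U\rfloor\equiv\theta_k+\theta_{k+1}\pmod 2\,,
$$
so $U$ and $\theta_1$ determine all the $\theta_k$. The shift with drift
$2\theta_k-1$ on each $I_k$, and zero on $(1/2,1]$, turns every $\theta_k$ into
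$1-\theta_k$. It leaves $U|_{[0,1/2]}$ unchanged, and it maps $\mu$ to an
equivalent measure by (C). Hence $\theta_1$ is not a.s. equal to a function of
$U|_{[0,1/2]}$. Whatever the drift is after time $1/2$, $U$ has no adapted left
inverse.

Now cut $(1/2,1)$ into consecutive intervals $J_1,J_2,\ldots$ Let $G_k$ and $X_k$
be the increments of $w$ and of $U$ over $J_k$, divided by $|J_k|^{1/2}$, and let
$G_0=0$ and $\sigma=2\theta_1-1$. Choose $\dot u$ constant on each $J_k$, in such
a way that
$$
X_k=G_k+2k\sigma\,1_{\{|G_{k-1}|\geq k-1\}}\,.
$$
This drift is adapted, and
$E[|u|_H^2]\leq\frac12+\sum_k4k^2\mu(|G_{k-1}|\geq k-1)<\infty$. By the
Borel--Cantelli lemma there is a.s. a last index $N\geq0$ with $|G_N|\geq N$. Then
$\sigma X_{N+1}>N+1$, whereas $|X_k|<k$ for $k>N+1$. So $\sigma$ is the sign of
the last $X_k$ with $|X_k|\geq k$. From $U$ we thus recover $\theta_1$, then the
$\theta_k$ and, recursively, the $G_k$, hence $u$ and $w=U-u$. Therefore $U$ has a
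measurable left inverse, although $H(U\mu|\mu)<\frac12E[|u|_H^2]$ by Theorem
\ref{general-thm}.
\end{example}

\end{document}
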